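\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\begin{document}

\title[One-sided multipliers at a fixed matrix level]{One-sided Multipliers
in Operator Spaces\\ at a Fixed Matrix Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Effros and Zarikian proved that a linear map $\varphi$ on an operator
space $X$ is left multiplication by a contraction, under some completely
isometric embedding, exactly when $\varphi\oplus id$ is completely contractive
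on the columns $C_2(X)$. We show that the hard implication holds one matrix
level at a time. If $\varphi\oplus id$ is contractive on $n\times m$ matrices,
then $\varphi$ is left multiplication by a contraction under an embedding which
is isometric on $n\times m$ matrices. In particular the word ``completely'' may
be deleted from both hypothesis and conclusion. The same holds for self-adjoint
multipliers and for projections, and for all $n$ and $m$ the conclusion cannot
be improved by a single row or column. At each level the self-adjoint
multipliers generate a $C^*$-algebra and share one embedding, while the
contractive multipliers need not share even an embedding of bounded distortion.
\end{abstract}

\maketitle

\section{Introduction}

The matrix norms of an operator space $X$ determine which linear maps
$\varphi:X\to X$ can be realized as left multiplications. Let $C_2(X)$ be the
operator space of columns of length two over $X$, and define
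\[
\tau^c_\varphi:C_2(X)\to C_2(X):\col{x}{y}\mapsto\col{\varphi(x)}{y}.
\]
We say that a linear map $\sigma:X\to B(K,H)$ and an operator $b\in B(H)$
\emph{implement} $\varphi$ if
\[
\sigma(\varphi(x))=b\,\sigma(x)\qquad(x\in X).
\]
One can always arrange that $K=H$, by regarding $B(K,H)$ as a corner of
$B(H\oplus K)$ and replacing $b$ with $b\oplus0$. The main theorem of Blecher,
Effros and Zarikian \cite[Theorem 1.1]{BEZ} states that $\varphi$ is
implemented by a complete isometry and a contraction if and only if
$\tau^c_\varphi$ is completely contractive. It also states that $b$ can be
taken self-adjoint if and only if $\tau^c_\varphi$ is completely hermitian, and
that $b$ can be taken to be an orthogonal projection if and only if $\varphi$
is a complete left $M$-projection. The last condition is equivalent to
$\varphi$ being idempotent with $\tau^c_\varphi$ completely contractive
\cite[Theorem 5.1]{BEZ}.

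Each of these hypotheses involves matrices of every size, and the theorem gives
no information if it holds only up to some finite size. This does happen. On
the maximal operator space $MAX(H)$ over a Hilbert space, $\tau^c_\varphi$ is
contractive for every contraction $\varphi$, although there are no nontrivial
complete left $M$-projections \cite[Lemma 6.9, Proposition 6.10]{BEZ}. The
purpose of this paper is to determine what each matrix level yields on its own.

For a linear map $\psi$ between operator spaces, let $\psi_{n,m}$ be its
entrywise action on $n\times m$ matrices. We call $\psi$
\emph{$(n,m)$-contractive}, \emph{$(n,m)$-isometric} or
\emph{$(n,m)$-hermitian} if $\psi_{n,m}$ is contractive, isometric or
hermitian. Here a bounded operator $T$ on a Banach space is \emph{hermitian} if
$e^{itT}$ is an isometry for every real $t$. Each of the three properties
passes to smaller values of $n$ and $m$.

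\begin{theorem}\label{main}
Let $\varphi$ be a linear map on an operator space $X$, and let
$n,m\in\mathbb N$. Suppose that $\tau^c_\varphi$ is $(n,m)$-contractive
(respectively, $(n,m)$-hermitian; $(n,m)$-contractive with
$\varphi^2=\varphi$). Then $\varphi$ is implemented by an $(n,m)$-isometric map
$\sigma:X\to B(H)$ and an operator $b$ with $\|b\|\le1$ (respectively, $b=b^*$;
$b$ an orthogonal projection).

This is best possible for every $n$ and $m$. In none of the three cases can
$\sigma$ be chosen, in general, to be $(n+1,1)$-isometric, or to be
$(1,m+1)$-isometric.
\end{theorem}

Thus if $\tau^c_\varphi$ is merely contractive, then $\varphi$ is left
multiplication by a contraction under an isometric embedding. Letting $n$ and
$m$ tend to infinity one recovers the theorem of \cite{BEZ} (see \S\ref{apps}).

The hypothesis of Theorem \ref{main} concerns
$M_{n,m}(C_2(X))=M_{2n,m}(X)$, and one might have hoped for an embedding which
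is isometric on that space. The second assertion shows that there need be none.
In fact the loss of half the rows is exact: a hypothesis on $2n$ rows gives an
embedding isometric on $n$ rows, and the corresponding hypothesis on $2n-1$
rows does not (Proposition \ref{rows}).

The conclusion of Theorem \ref{main} depends only on the norm of $M_{n,m}(X)$,
and it can be characterized in terms of that norm. If $f(z)=\sum_kf_kz^k$ is a
polynomial with coefficients in $M_{p,q}$ and $x\in M_{q,m}(X)$, put
$f(\varphi)x=\sum_kf_k\,(\varphi^k)_{q,m}(x)$. We write $\T$ for the unit
circle.

\begin{theorem}\label{char}
For a linear map $\varphi$ on an operator space $X$, and $n,m\in\mathbb N$, the
following are equivalent:
\begin{itemize}
\item[(a)] $\varphi$ is implemented by an $(n,m)$-isometric map and a
contraction;
\item[(b)] $\tau^c_\varphi$ is $(n,m)$-contractive for some operator space
structure on $X$ which gives $M_{n,m}(X)$ its original norm;
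\item[(c)] for all $x,y\in M_{n,m}(X)$ we have
\[
\|f(\varphi)x\alpha+g(\varphi)y\beta\|\le\max\{\|x\|,\|y\|\}
\]
whenever $f,g$ are $M_n$-valued polynomials with $ff^*+gg^*\le1$ on $\T$, and
$\alpha,\beta\in M_m$ satisfy $\alpha^*\alpha+\beta^*\beta\le1$.
\end{itemize}
\end{theorem}

In the complete theory a single ``Shilov embedding'' implements all left
multipliers at once \cite{Shilov,BEZ}. At a fixed level this remains true for
self-adjoint multipliers, and it fails for contractive ones.

\begin{theorem}\label{families}
Let $n,m\in\mathbb N$.
\begin{itemize}
\item[(i)] Let $X\ne0$ be an operator space, and let $\mathcal S$ be the set of
linear maps $\varphi$ on $X$ for which $\tau^c_\varphi$ is $(n,m)$-hermitian.
The closed subalgebra $A$ of $B(X)$ generated by $\mathcal S$ is a unital
$C^*$-algebra in which the elements of $\mathcal S$ are self-adjoint. There are
an $(n,m)$-isometric map $\sigma:X\to B(K,H)$ and a unital $*$-representation
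$\theta:A\to B(H)$ with $\sigma(ax)=\theta(a)\sigma(x)$ for $a\in A$ and
$x\in X$.
\item[(ii)] For each $C\ge1$ there are a finite dimensional operator space $X$
and finitely many commuting maps $\varphi_i$ on $X$, with each
$\tau^c_{\varphi_i}$ $(n,m)$-contractive, such that no linear map
$\sigma:X\to B(K,H)$ satisfying $\|x\|\le\|\sigma(x)\|\le C\|x\|$ implements
all the $\varphi_i$ with operators of norm at most $C$.
\end{itemize}
\end{theorem}

In \S\ref{prelim} we reduce the construction of embeddings to an inequality
with two terms. We prove this inequality for contractions in \S\ref{mult} and
for hermitian maps in \S\ref{adj}. Some consequences are listed in
\S\ref{apps}, and the counterexamples are in \S\ref{examples}.

Operator space multipliers go back to Blecher \cite{Shilov} and W.~Werner
\cite{Werner}, and Werner's order theoretic characterization preceded the one
in \cite{BEZ}. For Paulsen's proof of the latter and for later developments see
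\cite{Paulsen,BZ}. These treatments assume complete contractivity. The closest
earlier result at a single level that we know of is due to Blecher, Smith and
Zarikian \cite[\S4]{BSZ}. They showed that on a $C^*$-algebra contractivity of
$\tau^c_\varphi$ already makes $\varphi$ a left multiplier, and noted that this
fails for general operator spaces. Maps implemented by isometric embeddings
were considered by Blecher and Magajna \cite{BM}, who called them Banach left
multipliers.

Our proofs use no injective envelopes, but several of the tools are borrowed.
Lemma \ref{rep} is a variant of the representation theorem of Magajna
\cite{Magajna} and Pop \cite{Pop} for normed bimodules over $C^*$-algebras, and
its proof is the separation argument of Effros and Ruan \cite[\S2.3]{ER}.
Passing from two terms to many by factorization, as in Lemma \ref{two}, is an
idea which appears in the work of Paulsen and Raghupathi on logmodular algebras
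\cite{PR}. The degree reduction in Lemma \ref{potapov} is a form of the
factorization of Potapov \cite{Potapov}, also familiar in quantum signal
processing \cite{Haah}.

\section{Some operator module preliminaries}\label{prelim}

Scalars are complex, and operator spaces are norm complete. Our general
reference is \cite{ER}. After a permutation of rows, $(\tau^c_\varphi)_{n,m}$
is the map on $M_{2n,m}(X)$ which applies $\varphi$ to the first $n$ rows. For
$x,y\in M_{n,m}(X)$ and $\alpha,\beta\in M_m$, Ruan's axioms give
\begin{equation}\label{ruan}
\left\|\col{x\alpha}{y\beta}\right\|
=\left\|(x\oplus y)\col{\alpha}{\beta}\right\|
\le\max\{\|x\|,\|y\|\}\,\|\alpha^*\alpha+\beta^*\beta\|^{1/2}.
\end{equation}

Let $B$ be a unital $C^*$-algebra and let $A$ be a subalgebra containing the
unit. We do not assume that $A$ is closed or self-adjoint. Let the vector space
$X$ be a unital left $A$-module. We call a norm on $M_{n,m}(X)$
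\emph{$A$-convex} if
\begin{equation}\label{convex}
\Big\|\sum_{j=1}^la_jx_j\beta_j\Big\|\le
\Big\|\sum_{j=1}^la_ja_j^*\Big\|^{1/2}\,\max_j\|x_j\|\,
\Big\|\sum_{j=1}^l\beta_j^*\beta_j\Big\|^{1/2}
\end{equation}
for all $l\in\mathbb N$, $a_j\in M_n(A)$, $x_j\in M_{n,m}(X)$ and
$\beta_j\in M_m$.

\begin{lemma}\label{rep}
Given an $A$-convex norm on $M_{n,m}(X)$, there are a linear map
$\sigma:X\to B(K,H)$ and a unital contractive homomorphism $\theta:A\to B(H)$
such that $\sigma_{n,m}$ is isometric and $\sigma(ax)=\theta(a)\sigma(x)$ for
$a\in A$ and $x\in X$. If $A$ is self-adjoint then $\theta$ preserves adjoints.
If $m=1$, we may arrange that
\begin{equation}\label{colnorm}
\|\sigma_{p,q}(x)\|=\sup\{\|\sigma_{p,1}(x\zeta)\|:\zeta\in\C^q,\ \|\zeta\|=1\}
\qquad(x\in M_{p,q}(X)).
\end{equation}
\end{lemma}

\begin{proof}
Fix a linear functional $F$ of norm at most one on $M_{n,m}(X)$. For finite
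families $a_j,x_j,\beta_j$ as above with $\|x_j\|\le1$, consider the function
\[
(\rho,\omega)\mapsto\sum_j\big(\rho(a_ja_j^*)+\omega(\beta_j^*\beta_j)
-2\operatorname{Re}F(a_jx_j\beta_j)\big)
\]
on the product of the state spaces of $M_n(B)$ and $M_m$. These functions form
a convex cone of continuous affine functions on a compact convex set, and by
\eqref{convex} each is nonnegative somewhere. Hence there is one point
$(\rho,\omega)$ at which all are nonnegative \cite[Lemma 2.3.1]{ER}. Replacing
$a$ and $\beta$ by $ta$ and $t^{-1}\beta$, optimizing over $t>0$, and
multiplying $x$ by a scalar, we obtain
\[
|F(ax\beta)|\le\rho(aa^*)^{1/2}\,\|x\|\,\omega(\beta^*\beta)^{1/2}.
\]
By the GNS construction there are a unital $*$-representation $\pi$ of $B$ on a
Hilbert space $H_0$, a Hilbert space $K_0$, and unit vectors $\eta\in H_0^n$
and $\xi\in K_0^m$, for which this reads
\begin{equation}\label{gns}
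|F(ax\beta)|\le\|\pi(a)^*\eta\|\,\|x\|\,\|\beta\xi\|
\end{equation}
for $a\in M_n(A)$, $x\in M_{n,m}(X)$ and $\beta\in M_m$. Here $\pi$ is applied
entrywise.

Let $K_F$ be the span of the $\xi_j$, and let $H_F$ be the closed span of the
vectors $\pi(c)^*\eta_i$ with $c\in A$ and $i\le n$. For $x\in X$ define
$\sigma_F(x)\in B(K_F,H_F)$ by
\[
\langle\sigma_F(x)\beta\xi,\pi(a)^*\eta\rangle=F(ax\beta)
\qquad(a\in M_{n,1}(A),\ \beta\in M_{1,m}).
\]
This is a well-defined bounded operator, as one sees by padding $a$, $x$ and
$\beta$ with zeros and using \eqref{gns}. It depends linearly on $x$. For
$x\in M_{n,m}(X)$, $a\in M_n(A)$ and $\beta\in M_m$, summing over the columns
of $a$ and the rows of $\beta$ gives
\[
\langle(\sigma_F)_{n,m}(x)\beta\xi,\pi(a)^*\eta\rangle=F(ax\beta).
\]
These vectors $\beta\xi$ and $\pi(a)^*\eta$ are dense in $K_F^m$ and $H_F^n$.
From \eqref{gns}, and the case $a=1$, $\beta=1$, we conclude that
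\[
|F(x)|\le\|(\sigma_F)_{n,m}(x)\|\le\|x\|.
\]

The space $H_F$ is invariant under $\pi(c)^*$ for $c\in A$. Therefore
$\theta_F(c)=(\pi(c)^*|_{H_F})^*$ defines a unital contractive homomorphism,
which preserves adjoints if $A$ is self-adjoint. For $x\in X$, a column $a$ and
a row $\beta$ we have
\[
\langle\sigma_F(cx)\beta\xi,\pi(a)^*\eta\rangle=F(acx\beta)
=\langle\sigma_F(x)\beta\xi,\pi(c)^*\pi(a)^*\eta\rangle ,
\]
so that $\sigma_F(cx)=\theta_F(c)\sigma_F(x)$. Now let
$\sigma=\bigoplus_F\sigma_F$ and $\theta=\bigoplus_F\theta_F$. If $m=1$ then
each $K_F$ is one dimensional. In that case \eqref{colnorm} holds for each
$\sigma_F$, and hence for $\sigma$.
\end{proof}

Let $\Rat\subseteq C(\T)$ be the algebra of rational functions with no poles in
the closed unit disc. We use the matrix Fej\'er--Riesz theorem (see \cite{DR})
in the following form. If an $M_n$-valued trigonometric polynomial is positive
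definite at every point of $\T$, then it equals $hh^*$ on $\T$ for an
$M_n$-valued polynomial $h$ whose determinant has no zeros in the closed disc.
Such an $h$ is invertible in $M_n(\Rat)$.

\begin{lemma}\label{two}
Suppose that $A$ is a $C^*$-algebra, or that $A=\Rat$. If \eqref{convex} holds
for $l=2$, then it holds for all $l$.
\end{lemma}

\begin{proof}
We use induction on $l$, and assume that $\|x_j\|\le1$. Given $\varepsilon>0$,
there is an invertible $h\in M_n(A)$ with
$hh^*=\varepsilon+\sum_{j\ge2}a_ja_j^*$. For a $C^*$-algebra we take the square
root. For $\Rat$ we multiply by $|q|^2$, where $q$ is a common denominator with
no zeros in the closed disc, apply the Fej\'er--Riesz theorem, and divide the
factor by $q$. Put $\gamma=(\varepsilon+\sum_{j\ge2}\beta_j^*\beta_j)^{1/2}$.
By the induction hypothesis,
\[
y=\sum_{j\ge2}(h^{-1}a_j)\,x_j\,(\beta_j\gamma^{-1})
\]
has norm at most one. Now $\sum_ja_jx_j\beta_j=a_1x_1\beta_1+hy\gamma$. Apply
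the case $l=2$ and let $\varepsilon\to0$.
\end{proof}

\section{Multipliers}\label{mult}

For matrix polynomials of compatible sizes we have
$(fg)(\varphi)=f(\varphi)g(\varphi)$. The point of the next lemma is that a
coisometric polynomial of any degree can be built from $\tau^c_\varphi$ without
ever using more than $2n$ rows.

\begin{lemma}\label{potapov}
Suppose that $\tau^c_\varphi$ is $(n,m)$-contractive. If $Q$ is an
$M_{n,2n}$-valued polynomial with $QQ^*=1$ on $\T$, then
$Q(\varphi):M_{2n,m}(X)\to M_{n,m}(X)$ is a contraction.
\end{lemma}

\begin{proof}
Write $Q=\sum_{k=0}^dQ_kz^k$. We use induction on $d$. If $d=0$ then $Q$ is a
scalar matrix of norm one. If $d\ge1$, the coefficient of $z^d$ in $QQ^*$ is
$Q_dQ_0^*$, and so this product vanishes. Thus the ranges of $Q_0^*$ and
$Q_d^*$ are orthogonal subspaces of $\C^{2n}$, each of dimension at most $n$.
We can therefore choose an orthogonal projection $e\in M_{2n}$ of rank exactly
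$n$ with
\[
Q_0e=0,\qquad Q_d(1-e)=0 .
\]
It follows that $Q'(z)=Q(z)(z^{-1}e+1-e)$ is a polynomial of degree at most
$d-1$. It satisfies $Q'Q'^*=1$ on $\T$, and $Q=Q'\Delta$ where
$\Delta(z)=ze+1-e$. Write $e=u(I_n\oplus0)u^*$ with $u$ unitary. Then
\[
\Delta(\varphi)x=u\,(\tau^c_\varphi)_{n,m}(u^*x)\qquad(x\in M_{2n,m}(X)).
\]
Hence $\Delta(\varphi)$ is a contraction, and so is
$Q(\varphi)=Q'(\varphi)\Delta(\varphi)$.
\end{proof}

If $\varphi$ is a contraction on $X$, then $X$ is an $\Rat$-module, with
$f\in\Rat$ acting by its Taylor series evaluated at $\varphi$. The Taylor
coefficients of $w\in M_n(\Rat)$ decay geometrically. So the Taylor polynomials
$w_k$ converge to $w$ uniformly on $\T$, and $w_k(\varphi)x\to w(\varphi)x$ for
$x\in M_{n,m}(X)$. We use this twice below to pass from polynomials to rational
functions.

\begin{proof}[Proof of Theorem \ref{char}]
(a)$\Rightarrow$(b). Give $X$ the operator space structure of $\sigma(X)$. Then
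$\tau^c_\varphi$ is left multiplication by the contraction $b\oplus1$.

(b)$\Rightarrow$(c). We work with the structure in (b). Applying
$\tau^c_\varphi$ to columns with second entry zero, we see that $\varphi$ is a
contraction. We first claim that
\begin{equation}\label{vn}
\|w(\varphi)x\|\le\|w\|_\infty\|x\|\qquad(w\in M_n(\Rat),\ x\in M_{n,m}(X)).
\end{equation}
It is enough to show that $w(\varphi)$ is contractive when $w$ is a polynomial
with $\|w\|_\infty<1$. Choose a polynomial $w'$ with $w'w'^*=1-ww^*$ on $\T$,
and apply Lemma \ref{potapov} to $Q=[\,w\ \ w'\,]$ and the column with entries
$x$ and $0$. This proves the claim.

Now let $f,g,\alpha,\beta$ be as in (c). By scaling we may assume that
$ff^*+gg^*\le1-\varepsilon$ on $\T$ for some $\varepsilon>0$. There is then a
polynomial $h$, invertible in $M_n(\Rat)$, with $hh^*=1-ff^*$. The function
$w=h^{-1}g$ lies in $M_n(\Rat)$, and $\|w\|_\infty\le1$ because $gg^*\le hh^*$.
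With $Q=[\,f\ \ h\,]$ we have
\[
f(\varphi)x\alpha+g(\varphi)y\beta
=Q(\varphi)\col{x\alpha}{(w(\varphi)y)\beta}.
\]
By Lemma \ref{potapov}, \eqref{ruan} and \eqref{vn}, the norm of this is at
most $\max\{\|x\|,\|y\|\}$.

(c)$\Rightarrow$(a). Taking $f(z)=zI_n$ and $g=0$ shows that $\varphi$ is a
contraction, so that $X$ is an $\Rat$-module. By homogeneity and approximation,
(c) gives \eqref{convex} for $A=\Rat$ and $l=2$. Lemma \ref{two} shows that the
norm is $\Rat$-convex. Apply Lemma \ref{rep} and put $b=\theta(z)$.
\end{proof}

The contractive case of Theorem \ref{main} is the implication
(b)$\Rightarrow$(a) for the given structure on $X$. The case of projections
follows from it by the next observation.

\begin{lemma}\label{idem}
Let $\varphi^2=\varphi$, and suppose that $\sigma$ and $b$ implement $\varphi$,
where $b$ is a contraction or is self-adjoint. Then $\sigma$ and an orthogonal
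projection implement $\varphi$.
\end{lemma}

\begin{proof}
The closed span of $\sigma(X)K$ is invariant under $b$, and $b^2=b$ there. An
idempotent on a Hilbert space which is contractive or self-adjoint is an
orthogonal projection. Extend this restriction of $b$ by zero on the orthogonal
complement.
\end{proof}

\section{Adjointable multipliers}\label{adj}

We need the following standard facts (see \cite[\S\S10, 38]{BD}). The hermitian
elements of a unital Banach algebra form a closed real subspace, which contains
$i[S,T]=i(ST-TS)$ whenever it contains $S$ and $T$. For hermitian $S$ and $T$,
both $\|S\|$ and $\|T\|$ are bounded by an absolute constant times $\|S+iT\|$.
A unital Banach algebra spanned by its hermitian elements is a $C^*$-algebra
with involution $(S+iT)^*=S-iT$ (the Vidav--Palmer theorem). The closed unit
ball of a unital $C^*$-algebra is the closed convex hull of the elements
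$e^{ia}$ with $a=a^*$ (the Russo--Dye--Palmer theorem).

\begin{proof}[Proof of Theorem \ref{families} {\rm(i)}]
Let $Y=M_{2n,m}(X)$. For $\alpha\in M_{2n}$ and $\psi\in B(X)$, let
$\alpha\otimes\psi$ be the operator $x\mapsto\alpha\,\psi_{2n,m}(x)$ on $Y$. We
use the same notation on $M_{n,m}(X)$ when $\alpha\in M_n$. Scalar unitaries
act isometrically, so $\alpha\otimes id$ is hermitian if $\alpha=\alpha^*$.

Note that $id\in\mathcal S$. Let $\varphi\in\mathcal S$ and $e=I_n\oplus0$.
Since
\[
(\tau^c_\varphi)_{n,m}=e\otimes\varphi+(1-e)\otimes id ,
\]
the operator $e\otimes\varphi$ is hermitian. Conjugating by unitaries, we get
the same for every projection of rank $n$. The difference of two mutually
orthogonal rank one projections in $M_{2n}$ is a difference of two projections
of rank $n$, and such differences span the self-adjoint matrices of trace zero
over $\mathbb R$. Hence
\begin{equation}\label{allherm}
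\alpha\otimes\varphi\ \text{ is hermitian whenever }\
\varphi\in\mathcal S\ \text{ and }\ \alpha=\alpha^*\in M_{2n}.
\end{equation}

Put $s=2e-1$, and let $\mathcal J$ be the closed real subspace of those
$\psi\in B(X)$ for which $s\otimes\psi$ is hermitian. It contains $\mathcal S$.
If $\psi\in\mathcal J$, the argument just given shows that $\alpha\otimes\psi$
is hermitian for every self-adjoint $\alpha\in M_{2n}$ of trace zero.
Restricting $(\alpha\oplus(-\alpha))\otimes\psi$ to the first $n$ rows, we see
that $\alpha\otimes\psi$ is hermitian on $M_{n,m}(X)$ for every self-adjoint
$\alpha\in M_n$. In particular $\psi$ is hermitian on $X$.

The matrices
\[
s_1=\begin{bmatrix}0&-iI_n\\ iI_n&0\end{bmatrix},\qquad
s_2=\begin{bmatrix}0&I_n\\ I_n&0\end{bmatrix}
\]
anticommute, and $is_1s_2=s$. For $\varphi\in\mathcal S$ and
$\psi\in\mathcal J$ we therefore have
\[
i[s_1\otimes\varphi,\,s_2\otimes\psi]=s\otimes(\varphi\psi+\psi\varphi),
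\qquad
i[1\otimes\varphi,\,s\otimes\psi]=s\otimes i[\varphi,\psi].
\]
Using \eqref{allherm}, we find that $\varphi\psi+\psi\varphi$ and
$i[\varphi,\psi]$ lie in $\mathcal J$. The product $\varphi\psi$ is a complex
linear combination of these two elements. By induction on the length, every
product of elements of $\mathcal S$ lies in
$(\mathcal J\cap A)+i(\mathcal J\cap A)$. This subspace is closed because
$\mathcal J$ consists of hermitian operators, and so it is all of $A$. By the
Vidav--Palmer theorem $A$ is a $C^*$-algebra, with self-adjoint part
$\mathcal J\cap A$.

The actions of $M_n(A)$ on $M_{n,m}(X)$ and of $M_{2n}(A)$ on $Y$ are bounded
unital homomorphisms. A self-adjoint $a\in M_n(A)$ is a finite sum
$\sum_k\alpha_k\otimes\psi_k$ with $\alpha_k=\alpha_k^*$ and
$\psi_k\in\mathcal J\cap A$. This has two consequences. First, $a$ is hermitian
on $M_{n,m}(X)$, so by the Russo--Dye--Palmer theorem $M_n(A)$ acts
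contractively there. Second,
$\left[\begin{smallmatrix}0&-ia\\ ia&0\end{smallmatrix}\right]$ is hermitian on
$Y$, and thus
\[
\exp\begin{bmatrix}0&a\\ -a&0\end{bmatrix}
=\begin{bmatrix}\cos a&\sin a\\ -\sin a&\cos a\end{bmatrix}
\]
is an isometry of $Y$.

We can now verify \eqref{convex} for $l=2$. We may assume that
$a_1a_1^*+a_2a_2^*\le1-2\varepsilon$ for some $\varepsilon>0$, that
$\|x_j\|\le1$, and that $\beta_1^*\beta_1+\beta_2^*\beta_2\le1$. Put
$a=\arccos\big((\varepsilon+a_1a_1^*)^{1/2}\big)$. Then
$\cos^2a=\varepsilon+a_1a_1^*$ and $\sin^2a\ge\varepsilon+a_2a_2^*$. Hence
$w_1=(\cos a)^{-1}a_1$ and $w_2=(\sin a)^{-1}a_2$ are contractions in $M_n(A)$,
and
\[
a_1x_1\beta_1+a_2x_2\beta_2
=\begin{bmatrix}\cos a&\sin a\end{bmatrix}\col{(w_1x_1)\beta_1}{(w_2x_2)\beta_2}.
\]
By the last paragraph and \eqref{ruan}, this has norm at most one. Lemmas
\ref{two} and \ref{rep} now provide $\sigma$ and $\theta$.
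\end{proof}

Taking $b=\theta(\varphi)$ gives the hermitian case of Theorem \ref{main}, with
$\|b\|\le\|\varphi\|$. The first assertion of that theorem is now proved.

\section{Some applications}\label{apps}

We first check that Theorem \ref{main} contains the nontrivial implications of
\cite[Theorem 1.1]{BEZ}. Suppose that one of its three hypotheses holds for all
$n=m$. Let $\sigma^{(n)}:X\to B(H_n)$ and $b_n$ be the resulting pairs, where
the $b_n$ are uniformly bounded. In the $C^*$-algebra
$\prod_nB(H_n)/\bigoplus_nB(H_n)$, let $\sigma(x)$ and $b$ be the classes of
$(\sigma^{(n)}(x))_n$ and $(b_n)_n$. Matrix norms in this quotient are upper
limits, so $\sigma$ is a complete isometry. Moreover
$\sigma(\varphi(x))=b\sigma(x)$, and $b$ is contractive, self-adjoint or a
projection if the $b_n$ are.

At the other extreme, $n=m=1$, we obtain an intrinsic description of the Banach
left multipliers of \cite{BM}. They are the scalar multiples of the maps in the
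following result.

\begin{corollary}
A linear map $T$ on a Banach space $E$ is implemented by an isometry
$E\to B(H)$ and a contraction if and only if
\[
\|f(T)x+g(T)y\|^2\le\|x\|^2+\|y\|^2\qquad(x,y\in E)
\]
for all polynomials $f,g$ with $|f|^2+|g|^2\le1$ on $\T$. This happens if and
only if $\tau^c_T$ is contractive for at least one operator space structure on
$E$.
\end{corollary}

\begin{proof}
For $n=m=1$ the displayed inequality is condition (c) of Theorem \ref{char},
with the scalars $\alpha$ and $\beta$ absorbed into $x$ and $y$.
\end{proof}

The automatic continuity theorem \cite[Theorem 5.5]{BEZ} also holds at the
first level.

\begin{corollary}
Let $X$ be an operator space which is a dual Banach space. If $\tau^c_\varphi$
is a hermitian operator on the Banach space $C_2(X)$, then $\varphi$ is
weak$^*$ continuous.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\varphi$ is implemented by an isometry $\sigma$ and a
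self-adjoint $b$. Blecher and Magajna \cite[\S3]{BM} proved that a map on a
dual Banach space is weak$^*$ continuous if it is implemented by an isometry
$\sigma$ and an operator $b$ with $b^*\sigma(X)\subseteq\sigma(X)$.
\end{proof}

\section{Examples}\label{examples}

The change of structure in Theorem \ref{char} (b) cannot be omitted. Let $P$ be
the first coordinate projection on the row space $R_2$. Since $R_2$ is
isometric to $C_2$, condition (a) holds with $n=m=1$. But $\tau^c_P$ is the
triangular truncation on $C_2(R_2)=M_2$, which is not contractive.

Two of the remaining examples are built from a norm on the columns of one fixed
length. For a vector space $V$, we regard the elements of $V^p$ as columns.

\begin{lemma}\label{build}
Let $V$ be a finite dimensional vector space, and let $\tn{\cdot}$ be a norm on
$V^p$ such that
\begin{equation}\label{concave}
\sum_j\tn{\alpha_jF}^2\le\tn{F}^2\quad\text{whenever }\ \alpha_j\in M_p,\ \
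\sum_j\alpha_j^*\alpha_j\le1 .
\end{equation}
Then $X=V^*$ has an operator space structure for which $C_p(X)$ is the dual of
$(V^p,\tn{\cdot})$ under the pairing $\langle x,F\rangle=\sum_ix_i(F_i)$, and
for which $\|x\|=\sup_{\|\zeta\|=1}\|x\zeta\|$ for all $m$ and all
$x\in M_{p,m}(X)$.
\end{lemma}

\begin{proof}
We have $\langle\alpha x,F\rangle=\langle x,\alpha^tF\rangle$ and
$\sum_j(\alpha_j^t)^*\alpha_j^t=(\sum_j\alpha_j\alpha_j^*)^t$. So
\eqref{concave} and the Cauchy--Schwarz inequality show that the dual norm on
$M_{p,1}(X)$ is $\C$-convex. Apply Lemma \ref{rep} with $A=\C$, and give $X$
the structure of $\sigma(X)$.
\end{proof}

In such a space, if applying $\varphi$ to a given set of rows is contractive or
hermitian on $C_p(X)$, then the same is true on $M_{p,m}(X)$ for every $m$.

\subsection*{The number of rows}

\begin{proposition}\label{rows}
For each $r\ge1$ there are an operator space $X$ of dimension $2r$ and an
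idempotent $P$ on $X$ with the following properties.
\begin{itemize}
\item[(i)] For every $m$ and every set of rows, the map on $M_{2r-1,m}(X)$
which applies $P$ to those rows and fixes the others is contractive and
hermitian.
\item[(ii)] $P$ is not implemented by an $(r,1)$-isometric map together with a
contraction or a self-adjoint operator.
\end{itemize}
\end{proposition}

\begin{proof}
Let $p=2r-1$ and $V=\C^{2r}$. We write the elements of $V^p=M_{p,2r}$ as
$F=[\,F_1\ \ F_2\,]$ with $F_i\in M_{p,r}$. For a self-adjoint $L\in M_{2r}$
with diagonal blocks $L_1,L_2\in M_r$, put
\[
t_i(L)=\tfrac1r\tr L_i,\qquad L_i^0=L_i-t_i(L)I_r ,
\]
and consider the quadratic form
\[
R(L)=\|L_1^0\|_2^2+\|L_2^0\|_2^2+t_1(L)\,t_2(L),
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For $L\ge0$ define
\[
G(L)=\tr L-\varepsilon\,\frac{R(L)}{\tr L},\qquad G(0)=0 .
\]
The function $F\mapsto R(F^*F)/\|F\|_2^2$ is smooth away from $0$ and
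homogeneous of degree two, so its second derivative is bounded. We may
therefore fix $\varepsilon>0$ so small that $F\mapsto G(F^*F)$ is convex, and
positive for $F\ne0$. Then $\tn{F}=G(F^*F)^{1/2}$ is a norm.

We claim that $G$ is superadditive on each cone
$\Gamma_v=\{L\ge0:Lv=0\}$, where $v=(v_1,v_2)\in\C^r\oplus\C^r$ is a unit
vector. Let $D$ be the difference of two elements of $\Gamma_v$ of trace one.
Then $t_2(D)=-t_1(D)$ and $Dv=0$. If $D_{12}$ is the upper right block of $D$,
the last equation gives
\[
\langle D_1v_1,v_1\rangle=-\langle D_{12}v_2,v_1\rangle,\qquad
\langle D_2v_2,v_2\rangle=-\overline{\langle D_{12}v_2,v_1\rangle}.
\]
The left sides are real, and so they are equal. It follows that
\[
t_1(D)=\langle D_2^0v_2,v_2\rangle-\langle D_1^0v_1,v_1\rangle .
\]
Thus $|t_1(D)|\le\max_i\|D_i^0\|_2$, and therefore $R(D)\ge0$. This means that
$R$ is convex, and $G$ is concave, on the elements of $\Gamma_v$ of trace one.
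Since $G$ is homogeneous of degree one, the claim follows.

Because $p<2r$, every $F\in M_{p,2r}$ annihilates some unit vector $v$. If
$\sum_j\alpha_j^*\alpha_j=1$, the matrices $F^*\alpha_j^*\alpha_jF$ lie in
$\Gamma_v$ and add up to $F^*F$. The claim gives \eqref{concave} in this case,
and the general case follows by adding a term. Let $X$ be the operator space of
Lemma \ref{build}. We identify $X$ with $\C^{2r}$ and $C_p(X)$ with $M_{p,2r}$,
and we let $P$ be the projection onto the first $r$ coordinates.

The value $\tn{F}$ depends only on $F_1^*F_1$ and $F_2^*F_2$. Hence
$[\,x_1\ \ x_2\,]\mapsto[\,u_1x_1\ \ u_2x_2\,]$ is an isometry of $C_p(X)$ for
all unitaries $u_1,u_2\in M_p$. By convexity it is a contraction for all
contractions $u_1,u_2$. The map in (i) is
$[\,x_1\ \ x_2\,]\mapsto[\,x_1\ \ ex_2\,]$ for a diagonal projection $e$, and
its exponentials correspond to $u_1=e^{it}I_p$ and $u_2=\exp(ite)$. This proves
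(i).

For (ii), let $W\in M_{p,r}$ consist of $I_r$ above $r-1$ zero rows, and put
$x=[\,W\ \ 0\,]$ and $y=[\,0\ \ W\,]$. We may regard these as elements of
$C_r(X)$. The norm $\tn{\cdot}$ is invariant under
\[
[\,F_1\ \ F_2\,]\mapsto[\,(u\oplus u')F_1u^*\ \ \ {\pm F_2}\,]
\qquad(u\in U(r),\ u'\in U(r-1)).
\]
Averaging over these maps gives
$\tn{F}\ge\tn{[\,\lambda W\ \ 0\,]}=\sqrt r\,|\lambda|$, where
$\lambda=\langle x,F\rangle/r$. Hence $\|x\|^2\le r$, and by symmetry
$\|y\|^2\le r$. On the other hand, testing against $F=[\,W\ \ W\,]$ yields
\[
\|x+y\|^2\ge\frac{(2r)^2}{2r-\varepsilon/(2r)}>2r\ge\|x\|^2+\|y\|^2 .
\]
If (ii) were false, then by Lemma \ref{idem} an $(r,1)$-isometric $\sigma$ and
an orthogonal projection would implement $P$. The entries of $x$ are in the
range of $P$ and those of $y$ are in its kernel, so
$\sigma_{r,1}(x)^*\sigma_{r,1}(y)=0$. This forces
$\|x+y\|^2\le\|x\|^2+\|y\|^2$, a contradiction.
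\end{proof}

Take $r=n+1$ and restrict (i) to $2n$ of the $2n+1$ rows. We obtain an
idempotent $P$ for which $\tau^c_P$ is $(n,m)$-contractive and
$(n,m)$-hermitian for every $m$, and for which the map $\sigma$ in Theorem
\ref{main} cannot be $(n+1,1)$-isometric.

\subsection*{The number of columns}

Fix $m$ and let $X=M_{2,m+1}$ as a vector space. For $x\in M_{p,q}(X)$, let
$x^{\rm top}$ be obtained by replacing the second row of every entry with zero.
Define
\[
\|x\|_X=\max\Big\{\|x^{\rm top}\|,\
\sup\{\|x\beta\|:\beta\in M_{q,m},\ \|\beta\|\le1\}\Big\},
\]
where the norms on the right are the usual ones. Both terms satisfy Ruan's
axioms. For the direct sum axiom in the second term, split $\beta$ into blocks
$\beta_1,\beta_2$ with polar decompositions $\beta_i=v_i|\beta_i|$, and write
\[
(x\oplus y)\beta=(xv_1\oplus yv_2)\col{|\beta_1|}{|\beta_2|}.
\]
Thus $X$ is an operator space, and $M_{p,m}(X)$ has its usual norm for every
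$p$.

Let $\varphi$ be left multiplication by the projection
$\frac12\left[\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right]$. Then
$\varphi$ is idempotent, and $\tau^c_\varphi$ is $(n,m)$-contractive and
$(n,m)$-hermitian for every $n$. If $\sigma$ in Theorem \ref{main} could be
chosen $(1,m+1)$-isometric, then by Lemma \ref{idem} the map $2\varphi-id$
would be $(1,m+1)$-isometric. This map interchanges the two rows of each
element of $X$. But for the matrix units $e_{ij}$ we have
\[
\|[\,e_{11}\ \cdots\ e_{1,m+1}\,]\|_X=\sqrt{m+1},\qquad
\|[\,e_{21}\ \cdots\ e_{2,m+1}\,]\|_X=\sup_\beta\|\beta\|_2=\sqrt m .
\]
This completes the proof of Theorem \ref{main}.

\subsection*{Families of contractive multipliers}

It remains to prove Theorem \ref{families} (ii). Let $E=\ell_4^d$. We use the
$2$-smoothness of $E$ in the form
\begin{equation}\label{smooth}
\|cf-sg\|^2+\|sf+cg\|^2\le\|f\|^2+3\|g\|^2
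\qquad(c,s\ge0,\ c^2+s^2=1).
\end{equation}
To check this we may assume by continuity that $c,s>0$ and that $f+tg\ne0$ for
real $t$. Let $\psi(t)=\|f+tg\|^2$. Then
\[
2\psi\psi''\le(\psi^2)''\le12\sum_k|f_k+tg_k|^2|g_k|^2\le12\,\psi\,\|g\|^2 .
\]
Hence $\psi(t)\le\psi(0)+t\psi'(0)+3t^2\|g\|^2$. The left side of
\eqref{smooth} is $c^2\psi(-s/c)+s^2\psi(c/s)$, and the inequality follows.

For a column $F\in E^p$ define
\[
N(F)=\min_{u\in U(p)}\sum_{j=1}^p3^{j-1}\|(uF)_j\|^2 ,
\]
and let $N$ be zero on the empty column. Thus $N(uF)=N(F)$ for unitary $u$, and
for $f\in E$ and $F'\in E^{p-1}$,
\begin{equation}\label{addrow}
N\left(\col{f}{F'}\right)\le\|f\|^2+3N(F'),\qquad
N\left(\col{F'}{f}\right)\le N(F')+3^{p-1}\|f\|^2 .
\end{equation}

\begin{lemma}\label{split}
If $F\in E^p$, and $\alpha_i\in M_{p_i,p}$ satisfy
$\sum_{i=1}^l\alpha_i^*\alpha_i\le1$, then $\sum_iN(\alpha_iF)\le N(F)$.
\end{lemma}

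\begin{proof}
By adding a term, it is enough to treat the case where $l\ge2$ and
$\sum_i\alpha_i^*\alpha_i=1$. We use induction on $p$, the case $p=0$ being
vacuous.

First let $l=2$. We may assume that the minimum defining $N(F)$ is attained at
$u=1$. If $f$ is the first entry of $F$ and $F'$ is the remaining column, then
$N(F)\ge\|f\|^2+3N(F')$. Multiplying the $\alpha_i$ on the left by unitaries,
we may also assume that
\[
\alpha_1=\begin{bmatrix}c&a_1\\0&\alpha_1'\end{bmatrix},\qquad
\alpha_2=\begin{bmatrix}s&a_2\\0&\alpha_2'\end{bmatrix}
\]
with scalars $c,s\ge0$ and rows $a_1,a_2$. The relation
$\alpha_1^*\alpha_1+\alpha_2^*\alpha_2=1$ gives $c^2+s^2=1$ and $ca_1+sa_2=0$.
Thus $a_1=-sa$ and $a_2=ca$, where $a=ca_2-sa_1$. The same relation now gives
\[
a^*a+\alpha_1'^*\alpha_1'+\alpha_2'^*\alpha_2'=I_{p-1}.
\]
Put $g=aF'\in E$. By \eqref{addrow}, \eqref{smooth} and the induction
hypothesis,
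\begin{align*}
N(\alpha_1F)+N(\alpha_2F)
&\le\|cf-sg\|^2+\|sf+cg\|^2+3N(\alpha_1'F')+3N(\alpha_2'F')\\
&\le\|f\|^2+3\big(N(aF')+N(\alpha_1'F')+N(\alpha_2'F')\big)\\
&\le\|f\|^2+3N(F')\le N(F).
\end{align*}

For $l>2$, choose a surjective $\gamma\in M_{p',p}$ with
$\gamma^*\gamma=\sum_{i\ge2}\alpha_i^*\alpha_i$, so that $p'\le p$. Then
$\alpha_i=\alpha_i''\gamma$ for $i\ge2$, where
$\sum_{i\ge2}\alpha_i''^*\alpha_i''=I_{p'}$. By induction on $l$ (or on $p$, if
$p'<p$) we have $\sum_{i\ge2}N(\alpha_iF)\le N(\gamma F)$. Now apply the case
$l=2$ to $\alpha_1$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families} {\rm(ii)}]
Let $p=2n$. For $F\in E^p$ put
\[
\tn{F}=\inf\Big\{\sum_kN(F^{(k)})^{1/2}:F=\sum_kF^{(k)}\Big\},
\]
the infimum being over finite sums. Lemma \ref{split} shows that
$N(F)\ge\|F_j\|^2$ for each $j$. So $\tn{\cdot}$ is a norm with
$\tn{F}\ge\|F_j\|$, and equality holds if $F_j$ is the only nonzero entry.
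Lemma \ref{split} and Minkowski's inequality show that this norm satisfies
\eqref{concave}.

Let $F[f]$ denote $F$ with its last entry replaced by $f\in E$. We claim that
\begin{equation}\label{replace}
\tn{F[f]}^2\le\tn{F}^2+3^{p-1}\|f\|^2 .
\end{equation}
This is clear if $F=0$. Otherwise let $F=\sum_kF^{(k)}$, and put
$\nu_k=N(F^{(k)})^{1/2}$ and $\nu=\sum_k\nu_k$. Deleting an entry does not
increase $N$, by Lemma \ref{split}. So \eqref{addrow} gives
\[
N\big(F^{(k)}[\nu_kf/\nu]\big)\le(\nu_k/\nu)^2\big(\nu^2+3^{p-1}\|f\|^2\big).
\]
Since $F[f]=\sum_kF^{(k)}[\nu_kf/\nu]$, we obtain \eqref{replace} by adding the
square roots and taking the infimum.

Let $V=E\oplus\C$, and give $(F,c)\in V^p=E^p\oplus\C^p$ the norm
$(\tn{F}^2+\|c\|_2^2)^{1/2}$. This also satisfies \eqref{concave}. Let
$X=E^*\oplus\C$ be the operator space of Lemma \ref{build}. Its norm is
$\|(y,t)\|^2=\|y\|^2+|t|^2$. Put $\delta=3^{-(p-1)/2}$, and for $f\in E$ with
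$\|f\|\le\delta$ define
\[
\varphi_f(y,t)=(0,y(f)).
\]
The product of any two of these maps is zero, so they commute.

The transpose of $\varphi_f$ is the map $(g,\lambda)\mapsto(\lambda f,0)$ on
$V$. Applying it to the last row of $(F,c)$ produces
$(F[c_pf],(c_1,\dots,c_{p-1},0))$. By \eqref{replace} this does not increase
the norm. Hence applying $\varphi_f$ to the last row is a contraction on
$C_p(X)$. By permuting and composing, the same holds for any set of rows.
Therefore $\tau^c_{\varphi_f}$ is $(n,m)$-contractive for every $m$.

Consider the maps $\varphi_f$ with $f=\delta d^{-1/4}\omega$, where
$\omega\in\{\pm1\}^d$. Suppose that they are implemented by one map $\sigma$
with $\|x\|\le\|\sigma(x)\|\le C\|x\|$, and by operators of norm at most $C$.
Choose a unit vector $\xi$ with $\|\sigma(0,1)\xi\|\ge\frac12$. Regarding
$\omega$ also as an element of $E^*$, we have
$\varphi_f(\omega,0)=\delta d^{3/4}(0,1)$, and so
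\[
\tfrac12\,\delta d^{3/4}\le C\,\|\sigma(\omega,0)\xi\| .
\]
If $e_1,\dots,e_d$ are the unit vectors of $E^*$, the average of
$\|\sigma(\omega,0)\xi\|^2$ over all $\omega$ equals
$\sum_k\|\sigma(e_k,0)\xi\|^2\le C^2d$. It follows that
$\delta d^{1/4}\le2C^2$, which is false when $d$ is large.
\end{proof}

\end{document}
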